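# 6d strings and instantons with spinor matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a closed formula for the contribution of a half-hypermultiplet in the **32** of $SO(12)$ to the $Sp(k)$ ADHM integral, for every $k$. It yields contour integrals for the elliptic genera of $k$ strings in the 6d $SO(N)$ SCFTs on a $-3$ curve, for all $7\le N\le 12$. It also yields refined 5d partition functions with both vector and spinor matter. We prove that the formula has the required Weyl symmetry and anomalies, and that it reproduces the spinor zero mode determinant at torus-fixed instantons of arbitrary charge. We also prove that Higgsing reduces it to the $SO(7)$ and $G_2$ elliptic genera of Kim, Kim, Kim, Lee and Park. The Weyl symmetry enhancement conjectured for those elliptic genera follows for all $k$.

## 1 Introduction

The partition function of $k$ $SO(N)$ instantons is a contour integral over the Coulomb branch of an $Sp(k)$ gauge theory [2]. Vector hypermultiplets are easy to include, because their zero modes form the tautological bundle of the ADHM construction. Spinor zero modes are not built from this bundle by tensor operations. This is a serious restriction in 6d, where an $SO(N)$ theory on a $-3$ curve always has spinor matter.

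Kim, Kim, Kim, Lee and Park [1] avoided the problem for $SO(7)$. Extending the $SU(3)$ model of [3], they added fields to the $SU(4)$ ADHM construction and proposed $U(k)$ integrals for $SO(7)$ with spinors and for $G_2$. They tested these at low instanton numbers. Their method does not reach larger groups, and they could not combine it with vector matter. They also gave $Sp(k)\times O(n)$ quivers for 5d spinor matter with $N\le8$, later evaluated in the unrefined limit in [4].

Other methods work order by order. One-string elliptic genera were studied in [5], and brane webs for the $-3$ curve were found in [6]. Blowup equations determine many theories with full hypermultiplets, in 5d [7] and in 6d [8]. For $SO(11)$ and $SO(12)$ on a $-3$ curve, the unpaired half-hypermultiplet leaves only vanishing equations in [8]. The same difficulty is noted in recent work on the quantum curves of these theories [9]. To our knowledge, no contour integral for $k$ strings is known for $N=8,\dots,12$.

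In this paper we keep the standard $Sp(k)$ integral and find the function $\Theta_k$ that the spinors insert into it. It is the finite sum (2.4). We prove three statements for all $k$.

1. $\Theta_k$ is Weyl invariant, cancels the 2d gauge anomaly, gives the anomalies predicted by inflow, and adds no poles to the ADHM integrand.
2. At the torus-fixed $SU(2)$ instantons of any charge, $\Theta_k$ equals the determinant of the spinor zero modes. It factorizes when further instantons are added.
3. After Higgsing, the integral equals the $SO(7)$ and $G_2$ elliptic genera of [1].

Our physical input is the usual localization rule: a hypermultiplet inserts the Euler class of its zero modes, and a half-hypermultiplet inserts the square root [10]. As always, this class must be extended over small instantons. We use an extension with properties 1 and 2. We do not derive it from a 2d Lagrangian.

The summand of $\Theta_k$ is modeled on the coefficients of van Diejen's commuting difference operators [11]. Related sums over signs occur in products of Rains' operators [12]. The Young diagram argument of section 3.1 adapts the pole cancellation familiar from $qq$-characters [13].

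Section 2 presents the formula and determines its poles. Section 3 evaluates it at fixed instantons. Section 4 applies it to 6d strings, and section 5 collects some remarks.

## 2 The spinor contribution to the ADHM integral

**Notation.** We write $[x]=i\theta_1(\tau|x)/\eta(\tau)$, $\Lambda=\mathbb Z+\tau\mathbb Z$ and $\epsilon_\pm=\frac{\epsilon_1\pm\epsilon_2}2$, with $\epsilon_{1,2}$ generic. Factors with $\pm$ signs are multiplied over all signs. Residues are normalized by ${\rm Res}_{x=0}\,1/[x]=1$. We define

$$
v(x)=\frac{[x+\epsilon_1]}{[x]},\qquad
\kappa(x)=\frac{[x+\epsilon_1][x+\epsilon_2]}{[x][x+2\epsilon_+]},\qquad
\lambda(x)=\kappa(x-\epsilon_+)=\frac{[x\pm\epsilon_-]}{[x\pm\epsilon_+]} .
\tag{2.1}
$$

The function $\lambda$ is even and elliptic. To a product $\prod[\ell_\alpha]^{n_\alpha}$ of theta functions of linear forms we assign $Q=\sum n_\alpha\ell_\alpha^2$. This is twice its index, and it determines the behavior under lattice shifts.

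Let $\phi_1,\dots,\phi_k$ be the $Sp(k)$ variables and $a_1,\dots,a_6$ the $SO(12)$ parameters. Our **32** has weights $\frac12(\pm a_1\pm\dots\pm a_6)$ with an odd number of minus signs. The other chirality is obtained by $a_6\to-a_6$.

**The idea.** A pure spinor selects a maximal isotropic subbundle of the gauge bundle, and hence a Lagrangian subspace of the $Sp(k)$ fundamental. Localization on the Lagrangian Grassmannian suggests the sum

$$
P_k(\phi;\tilde a)=\sum_{\sigma\in\{\pm\}^k}\ \prod_I\frac{\prod_{i=1}^6[\sigma_I\phi_I+\epsilon_++\tilde a_i]}{[2\sigma_I\phi_I][2\sigma_I\phi_I+2\epsilon_+]}\ \prod_{I<J}\kappa(\sigma_I\phi_I+\sigma_J\phi_J).
\tag{2.2}
$$

Its terms have a common periodicity only on the Higgsing locus $\sum\tilde a_i=-2\epsilon_+$. Away from this locus we restore the periodicity with an extra ratio of theta functions. We then cancel the unwanted pole of that ratio by terms in which some variables carry no sign. This is only motivation, and the proofs below do not use it.

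### 2.1 The formula

Define

$$
f(\phi)=\prod_{i=1}^6[\phi+\epsilon_++a_i],\qquad
u_j=-2\epsilon_+-\tfrac12\sum_{i=1}^6a_i-j\epsilon_1,\qquad
g_j(\phi)=\frac{f(\phi)\,[\phi+u_j+2\epsilon_+]}{[\phi-u_j]\,[2\phi]\,[2\phi+2\epsilon_+]} .
\tag{2.3}
$$

For $\sigma\in\{+,0,-\}^k$, let $j$ be the number of zeros of $\sigma$. We call $\phi_I$ signed if $\sigma_I\neq0$, and unsigned otherwise. The spinor contribution is

$$
\boxed{
\begin{aligned}
\Theta_k(\phi;a)=\sum_{\sigma\in\{+,0,-\}^k}\ &\prod_{l=0}^{j-1}f(u_l)\ \prod_{\sigma_I\ne0}g_j(\sigma_I\phi_I)\prod_{\substack{I<J\\ \sigma_I\sigma_J\neq0}}\kappa(\sigma_I\phi_I+\sigma_J\phi_J)\\
&\times\prod_{\sigma_J=0}\frac{\prod_{\sigma_I\neq0}v(\sigma_I\phi_I\pm\phi_J)}{[u_{j-1}\pm\phi_J]}
\end{aligned}}
\tag{2.4}
$$

with $\Theta_0=1$. It is manifestly invariant under signed permutations of the $\phi_I$.

Suppose that $u_0=-\epsilon_+-a_l$ for some $l$. Then $f(u_0)=0$, so only terms with $j=0$ survive. The extra ratio in $g_0$ turns $[\phi+\epsilon_++a_l]$ into $[\phi+\epsilon_+-a_l]$. Hence

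$$
\Theta_k(\phi;a)=P_k(\phi;\tilde a)\quad\text{when}\quad\sum_i\tilde a_i=-2\epsilon_+,
\tag{2.5}
$$

where $\tilde a$ is $a$ with the sign of $a_l$ reversed.

### 2.2 Poles and symmetries

We now show that $\Theta_k$ is entire in $a$ and invariant under the Weyl group of $SO(12)$. We also show that its only poles are simple ones, at $2\phi_I=\pm2\epsilon_+$ and $\phi_I\pm\phi_J=\pm2\epsilon_+$ modulo $\Lambda$.

**Periodicity.** Put $a^2=\sum_{i=1}^6a_i^2$, and consider a term with $j$ unsigned variables. The contributions to $Q$ are as follows.

- Each $g_j$, together with its $v$ factors, gives $-2\phi_I^2+a^2-2\epsilon_+^2-2j\epsilon_1\epsilon_2$. The value of $u_j$ is what cancels the part linear in $\phi_I$.
- Each $\kappa$ gives $-2\epsilon_1\epsilon_2$.
- The remaining factors give $-2\sum_{\sigma_J=0}\phi_J^2+j(a^2-2\epsilon_+^2)-j(j-1)\epsilon_1\epsilon_2$.

So every term has the same form

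$$
Q(\Theta_k)=-2\sum_I\phi_I^2+k(a^2-2\epsilon_+^2)-k(k-1)\epsilon_1\epsilon_2 .
\tag{2.6}
$$

In each variable, $\Theta_k$ therefore transforms like $1/[\phi_I\pm p]$, for any constant $p$.

**Spurious poles.** Individual terms have simple poles at $2\phi_I\in\Lambda$ and $\phi_I\pm\phi_J\in\Lambda$. These divisors are fixed by reflections. The function $\Theta_k\prod_I[\phi_I\pm p]$ is elliptic and reflection invariant, so it cannot have a simple pole on them.

There are also poles at $\phi_1=u_j$. They occur in terms with $\sigma_1=+$ and $j$ unsigned variables, and in terms with $\sigma_1=0$ and $j+1$ unsigned variables. We pair the terms that agree in $\sigma_2,\dots,\sigma_k$. The singular factors of the two terms, including their prefactors, behave as

$$
\frac{\prod_{l\le j}f(u_l)}{[2u_j][\phi_1-u_j]}\qquad\text{and}\qquad\frac{\prod_{l\le j}f(u_l)}{[2u_j][u_j-\phi_1]} .
$$

All other factors agree at $\phi_1=u_j$, because

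$$
g_j(\phi)\,\kappa(\phi+u_j)=g_{j+1}(\phi)\,v(\phi\pm u_j),\qquad
\frac{v(u_j\pm\phi)}{[u_{j-1}\pm\phi]}=\frac1{[u_j\pm\phi]} .
$$

Thus these poles cancel.

**Residues.** Let $\omega$ be one of the four half-periods, with $2\omega=r'+r\tau$ and $r,r'\in\{0,1\}$. The function $[x]_\omega=e^{\pi irx}[x+\omega]$ is odd for $\omega=0$ and even otherwise. Define

$$
A_\omega(a)=\prod_{i=1}^6[a_i]_\omega,\qquad\rho(w;a)=\prod_{i=1}^6[a_i\pm w].
\tag{2.7}
$$

The pole at $\phi_1=\omega-\epsilon_+$ comes from terms with $\sigma_1=+$. At this point:

- $f(\phi_1)=e^{-\pi ir\sum a_i}A_\omega$.
- The ratio $[\phi_1+u_j+2\epsilon_+]/[\phi_1-u_j]$ equals $e^{-2\pi ir(u_j+\epsilon_+)}$, up to a sign that depends only on $\omega$.
- A signed variable $\phi_J$ contributes $\lambda(\phi_J+\omega)$, and an unsigned one contributes $e^{-2\pi ir\epsilon_1}\lambda(\phi_J+\omega)$.

The exponentials combine to $e^{2\pi ir\epsilon_+}$ for every $j$. Therefore

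$$
\operatorname*{Res}_{\phi_1=\omega-\epsilon_+}\Theta_k=\gamma_\omega\,A_\omega(a)\prod_{J\ge2}\lambda(\phi_J+\omega)\ \Theta_{k-1}(\phi_2,\dots,\phi_k),
\tag{2.8}
$$

where $\gamma_\omega$ depends only on $\epsilon_+$ and $\tau$.

The pole at $\phi_1=-2\epsilon_+-\phi_2$ comes from terms with $\sigma_1=\sigma_2=+$. Put $w=\phi_1+\epsilon_+$. The $u_j$ dependence cancels in $g_j(\phi_1)g_j(\phi_2)$. Every other variable, signed or not, contributes $\lambda(w\pm\phi_J)$. Therefore

$$
\operatorname*{Res}_{\phi_1=-2\epsilon_+-\phi_2}\Theta_k=-\frac{[\epsilon_1][\epsilon_2]}{[2\epsilon_+]}\,\frac{\rho(w;a)}{[2w]^2[2w\pm2\epsilon_+]}\prod_{J\ge3}\lambda(w\pm\phi_J)\ \Theta_{k-2}(\phi_3,\dots,\phi_k).
\tag{2.9}
$$

The remaining poles are images of these under signed permutations.

**Recursion.** Let $F(z)$ be even and transform like $1/[z\pm p]$. Suppose it has simple poles at $\pm p_\alpha$, with $2p_\alpha\notin\Lambda$ and residue $r_\alpha$ at $p_\alpha$. Then

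$$
F(z)=\sum_\alpha\frac{r_\alpha\,[2p_\alpha]}{[z\pm p_\alpha]} ,
\tag{2.10}
$$

because the difference of the two sides is entire and has negative index.

So (2.8) and (2.9) determine $\Theta_k$ from $\Theta_{k-1}$ and $\Theta_{k-2}$. The parameters $a$ enter this recursion only through $A_\omega$ and $\rho$. Both are entire, and both are invariant under permutations and even sign changes of the $a_i$. Induction on $k$ proves our claims. It also shows that $\Theta_k$ is symmetric in $\epsilon_1$ and $\epsilon_2$.

For illustration, at $k=1$ the recursion gives

$$
\Theta_1(\phi;a)=\frac1{2\eta^4}\sum_{r=1}^4(-1)^r\,\frac{\prod_{i=1}^6\theta_r(a_i)}{\theta_r(\phi+\epsilon_+)\,\theta_r(\phi-\epsilon_+)} .
\tag{2.11}
$$

Sums of this type over half-periods are familiar from the van Diejen potential and from 6d quantum curves [14].

## 3 Spinor zero modes at fixed instantons

We now compare $\Theta_k$ with the zero modes of the **32**. By Weyl symmetry it suffices to consider the root $e_1+e_2$. Fix integers $m,n\ge1$ and impose

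$$
a_1+a_2=-m\epsilon_1-n\epsilon_2,\qquad c=\tfrac12(a_1-a_2)\ \text{ generic}.
\tag{3.1}
$$

On this hyperplane the torus fixes a smooth $SU(2)$ instanton of charge $mn$, embedded along $e_1+e_2$. It is the rank two bundle obtained by Serre's construction from the subscheme $z_1^m=z_2^n=0$.

Label the boxes of the $m\times n$ rectangle $R$ by $s=(i,j)$. The zero modes of an $SU(2)$ doublet have weights

$$
x_s=\left(i-\tfrac{m+1}2\right)\epsilon_1+\left(j-\tfrac{n+1}2\right)\epsilon_2 .
$$

The vector of $SO(12)$ contains two doublets, with weights $\pm c$. So the $Sp(mn)$ variables take the values

$$
\phi_s=-c-x_s=-a_1+\epsilon_+-i\epsilon_1-j\epsilon_2 .
\tag{3.2}
$$

The fiber of the gauge bundle at the origin has parameters

$$
a'=(a_1+m\epsilon_1,\ a_2+m\epsilon_1,\ a_3,\dots,a_6).
$$

The **32** contains eight doublets, with weights $\pm\beta_l$, where $\beta_l=a_l-\frac12(a_3+a_4+a_5+a_6)$ and $l=3,\dots,6$. Its zero modes have weights $x_s\pm\beta_l$. The half-hypermultiplet determinant is therefore

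$$
e_R(a)=\prod_{s\in R}\prod_{l=3}^6[x_s+\beta_l].
\tag{3.3}
$$

We shall prove that, for every $k'\ge0$,

$$
\boxed{\ \Theta_{mn+k'}(\phi_R,\phi';a)=e_R(a)\ \Theta_{k'}(\phi';a')\ }
\tag{3.4}
$$

Here $\phi_R$ denotes the values (3.2). For $m,n\geq2$ they lie on pole divisors of $\Theta$. We substitute them one at a time, row by row, and the proof shows that each step is finite.

Equation (3.4) is the expected behavior of spinor zero modes. The smooth instanton contributes its determinant, and small instantons at the origin see the fiber there.

### 3.1 Factorization

For any Young diagram $Y$, let $F_Y$ be $\Theta$ with $|Y|$ of its variables set, row by row, to the last expression in (3.2). The other variables remain free. Define

$$
A_\omega^Y=A_\omega\prod_{s\in Y}\lambda(\phi_s+\omega),\qquad\rho^Y(w)=\rho(w)\prod_{s\in Y}\lambda(w\pm\phi_s).
$$

These products telescope:

$$
[w+a_1]\prod_{s\in Y}\lambda(w-\phi_s)=\frac{\prod_{s\ \rm addable}[w-\phi_s-\epsilon_+]}{\prod_{s\ \rm removable}[w-\phi_s+\epsilon_+]} .
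\tag{3.5}
$$

View $F_Y$ as a function of one free variable $z$, and call the others $\phi'_J$. We claim that it has at most simple poles, at the following points and their negatives.

(a) The points $z=\omega-\epsilon_+$ and $z=-2\epsilon_+\mp\phi'_J$. The residues are (2.8) and (2.9), with $A_\omega,\rho,\Theta$ replaced by $A^Y_\omega,\rho^Y,F_Y$.

(b) The points $z=\phi_s-2\epsilon_+$, for each removable box $s$. The residue is a constant times $\prod_J\lambda(\phi_s-\epsilon_+\pm\phi_J')\,F_{Y\setminus s}(\phi')$.

The point in (b) belongs to the box $s+(1,1)$, which is never addable. So the claim implies that the next substitution is finite.

We argue by induction on $|Y|$. The empty diagram is covered by section 2.2. Expand $F_Y$ in $z$ by (2.10) and set $\phi'_1=\phi_t$, where $t$ is the next box. The terms of the expansion behave as follows.

- Poles of type (a) whose position does not involve $\phi_1'$ become the poles of type (a) for $Y\cup t$.
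- The pole at $z=-2\epsilon_+-\phi_t$ disappears, since $\rho^Y(\phi_t+\epsilon_+)=0$ by (3.5).
- The pole at $z=\phi_t-2\epsilon_+$ is the new pole of type (b). Its constant is proportional to $\rho^Y(\phi_t-\epsilon_+)$, which is finite by (3.5).
- An old pole of type (b) acquires the finite factor $\lambda(\phi_s-\epsilon_+\pm\phi_t)$. This vanishes when $t=s+(1,0)$ or $t=s+(0,1)$, which is exactly when $s$ stops being removable.

In the last case we also need $F_{Y\setminus s}$ to be finite at $\phi_t$. A pole there would require $t=s'+(1,1)$ with $s'$ removable in $Y\setminus s$. But $t$ is addable to $Y$, so both $s'+(1,0)$ and $s'+(0,1)$ lie in $Y$. At least one of them lies in $Y\setminus s$, so $s'$ is not removable. This completes the induction.

Now take $Y=R$. Its only removable box is $s=(m,n)$. By (3.1), $\phi_s-\epsilon_+=a_2$, which is a zero of $\rho$. So the pole of type (b) is absent. Also, (3.5) gives

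$$
\prod_{s\in R}\lambda(w-\phi_s)=\frac{[w+a_1'][w-a_2']}{[w+a_1][w-a_2]} ,
$$

so $A^R_\omega=A_\omega(a')$ and $\rho^R(w)=\rho(w;a')$. Thus $F_R$ obeys the same recursion as $\Theta(\,\cdot\,;a')$, and

$$
F_R(\phi')=C_R(a)\,\Theta_{k'}(\phi';a'),\qquad C_R(a)=\Theta_{mn}(\phi_R;a).
\tag{3.6}
$$

The function $C_R$ is entire in $a_3,\dots,a_6$. It remains to show that $C_R=e_R$.

### 3.2 The zero mode determinant

**One row.** Let $n=1$, so that $\phi_{i+1}=\phi_i-\epsilon_1$. For generic $a_3,\dots,a_6$, every term of (2.4) is finite.

Since $\kappa(-\epsilon_1)=v(-\epsilon_1)=0$, a term with $\sigma_i=+$ vanishes unless $\sigma_{i-1}=+$. Since $f(\phi_1)=0$, no plus sign can occur. Likewise $\sigma_i=-$ forces $\sigma_{i+1}=-$. Since $f(-\phi_m)=0$, no minus sign can occur. Only $\sigma=0$ remains:

$$
C_R=\frac{\prod_{l=0}^{m-1}f(u_l)}{\prod_{i=1}^m[u_{m-1}\pm\phi_i]} .
$$

We have $u_{m-1}-\phi_i=u_{m-i}+\epsilon_++a_1$ and $u_{m-1}+\phi_i=u_{i-1}+\epsilon_++a_2$. So the denominator cancels the $a_1$ and $a_2$ factors of the numerator. The values $u_l+\epsilon_+$ run over $x_s-\frac12(a_3+\dots+a_6)$, and we obtain $C_R=e_R$.

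**General rectangles.** We next show that $C_R/e_R$ is independent of $a_3,\dots,a_6$. This ratio is invariant under the Weyl group of the $SO(8)$ acting on these parameters. For $e_R$, invariance follows from the symmetry $x_s\to-x_s$.

We may take $\epsilon_{1,2}$ real, with $1,\epsilon_1,\epsilon_2$ rationally independent, and continue analytically at the end.

Place a second instanton along $\alpha=e_3+e_4$, given by a row $R'$ of length $m'$. Thus $a_3+a_4=-m'\epsilon_1-\epsilon_2$, with $a_3-a_4$ generic. Its fiber has parameters $a''=a+m'\epsilon_1\alpha$. No pole divisor through the point $(\phi_R,\phi_{R'})$ involves the variables of $R'$. So the two substitutions commute, and (3.6) gives

$$
C_R(a)\,e_{R'}(a')=e_{R'}(a)\,C_R(a'').
\tag{3.7}
$$

The same relation holds with $e_R$ in place of $C_R$. To see this, put $d=\frac12(a_5-a_6)$ and introduce the character

$$
X_R=\sum_{s\in R}e^{x_s}=\frac{\sinh\frac{m\epsilon_1}2\,\sinh\frac{n\epsilon_2}2}{\sinh\frac{\epsilon_1}2\,\sinh\frac{\epsilon_2}2} .
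$$

Only $\beta_{5,6}=\pm d-\frac12(a_3+a_4)$ change under $a\to a''$. Using $x_s\to-x_s$, we find $e_R(a'')/e_R(a)=\prod_y[d+y]^{N_y}$, where

$$
\sum_yN_ye^y=-4\sinh\tfrac{\epsilon_1}2\,\sinh\tfrac{\epsilon_2}2\ X_RX_{R'} .
$$

This is symmetric in $R$ and $R'$, which proves the relation.

Hence $C_R/e_R$ takes the same value at $a$ and at $a''$. The reflection $(a_3,a_4)\to(-a_4,-a_3)$ maps $a''$ to $a+\epsilon_2\alpha$. So

$$
(C_R/e_R)(a+\epsilon_2\alpha)=(C_R/e_R)(a)
\tag{3.8}
$$

on each hyperplane $a_3+a_4=-m'\epsilon_1-\epsilon_2$, for $m'=1,2,\dots$.

Both $C_R$ and $e_R$ are periodic under $a\to a+2\alpha$, and these hyperplanes accumulate modulo this period. Therefore (3.8) holds identically. The meromorphic function $C_R/e_R$ then has two incommensurate real periods along $\alpha$, so it is constant along $\alpha$. By Weyl symmetry it is constant along every root of $SO(8)$.

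**Normalization.** For any $c$, we may now choose $a_3+\dots+a_6=-2c-2\epsilon_+$. Then (2.5) applies, with $\tilde a=(a_1,-a_2,a_3,\dots,a_6)$.

Substitute the boxes into $P_{mn}$ in order. Suppose that all earlier boxes $Y$ have sign $-$. A plus sign on the next box $t$ produces the left side of (3.5) at $w=\phi_t+\epsilon_+$, which vanishes. So only $\sigma=(-,\dots,-)$ contributes. With $y_s=c+x_s$, we obtain

$$
C_R=e_R\times\prod_s\frac{[y_s+\epsilon_++a_1][y_s+\epsilon_+-a_2]}{[2y_s][2y_s+2\epsilon_+]}\prod_{s<s'}\kappa(y_s+y_{s'}).
$$

The factor multiplying $e_R$ has the form $\prod_y[2c+\epsilon_++y]^{N_y}$, where

$$
\sum_yN_ye^y=2\cosh\tfrac{m\epsilon_1+n\epsilon_2}2\,X_R+2\cosh\epsilon_-\,\wedge^2X_R-2\cosh\epsilon_+\,{\rm Sym}^2X_R .
$$

Let $X_R^{(2)}$ be $X_R$ with $\epsilon_{1,2}$ doubled. The last two terms equal

$$
-2\sinh\tfrac{\epsilon_1}2\sinh\tfrac{\epsilon_2}2\,X_R^2-2\cosh\tfrac{\epsilon_1}2\cosh\tfrac{\epsilon_2}2\,X_R^{(2)}
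=-2\cosh\tfrac{m\epsilon_1+n\epsilon_2}2\,X_R .
$$

So all $N_y$ vanish and $C_R=e_R$. This proves (3.4).

For $m=n=1$ and $k'=0$, equations (2.11) and (3.4) reduce to Riemann's quartic theta identity.

## 4 Strings of 6d SCFTs on a $-3$ curve

### 4.1 $SO(7),\dots,SO(12)$ gauge groups

The $SO(N)$ theory on a $-3$ curve has $N-7$ vector hypermultiplets, with masses $\mu_l$. Its spinor matter is the restriction of $\frac12\mathbf{32}$ to $SO(N)\times SO(12-N)$. The first $\lfloor N/2\rfloor$ of the $a_i$ are Coulomb parameters. The rest are fixed as follows.

| $N$ | spinor matter | remaining parameters |
|---|---|---|
| 12 | $\frac12\mathbf{32}$ | none |
| 11 | $\frac12\mathbf{32}$ | $a_6=0$ |
| 10 | $\mathbf{16}$ | mass $\frac12a_6$ |
| 9 | $\mathbf{16}$ | $a_5=0$, mass $\frac12a_6$ |
| 8 | $\mathbf8_s+\mathbf8_c$ | masses $\frac12(a_5\pm a_6)$ |
| 7 | $2\times\mathbf8$ | $a_4=0$, masses $\frac12(a_5\pm a_6)$ |

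The standard ADHM determinant, including the vector matter, is [2,5]

$$
I_k=\prod_{I}\left(\frac{[2\epsilon_+][\pm2\phi_I][2\epsilon_+\pm2\phi_I]}{[\epsilon_1][\epsilon_2]}\cdot\frac{\prod_{l=1}^{N-7}[\mu_l\pm\phi_I]}{\prod_{w\in\mathbf N}[\epsilon_++w\pm\phi_I]}\right)\prod_{I<J}\frac1{\kappa(\pm\phi_I\pm\phi_J)} ,
\tag{4.1}
$$

where $w$ runs over the weights of the vector representation. Our formula for the elliptic genus of $k$ strings is

$$
\boxed{\ Z_k=\frac1{2^kk!}\ \operatorname{JK-Res}\ \ I_k(\phi)\,\Theta_k(\phi;a)\ }
\tag{4.2}
$$

Here the Jeffrey–Kirwan (JK) residues are summed over all poles.

Every pole of $\Theta_k$ is canceled by a factor $[2\epsilon_+\pm2\phi_I]$ or $[2\epsilon_+\pm\phi_I\pm\phi_J]$ of $I_k$. So the pole arrangement is the usual ADHM one, and no new contour prescription is needed. By section 2.2, $Z_k$ is invariant under the Weyl group of $SO(N)\times Sp(N-7)\times SO(12-N)$.

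At $k=1$ the residues at $\phi=-\epsilon_+-w$ give

$$
Z_1=-\frac1{2[\epsilon_1][\epsilon_2]}\sum_{w\ne0}\frac{[2\epsilon_++2w][4\epsilon_++2w]\prod_l[\mu_l\pm(\epsilon_++w)]}{\prod_{w'\neq\pm w}[w'-w][2\epsilon_++w'+w]}\ \Theta_1(\epsilon_++w;a).
\tag{4.3}
$$

For odd $N$ there is no contribution from $w=0$, because one $a_i$ vanishes and hence $A_0=0$.

**Anomalies.** From (4.1),

$$
Q(I_k)=2\sum_I\phi_I^2+2k(2k-1)\epsilon_1\epsilon_2+k\Big((8-2N)\epsilon_+^2-4\sum_{i\le N/2}a_i^2+2\sum_l\mu_l^2\Big).
$$

The first term is the $Sp(k)$ gauge anomaly, and it is canceled by (2.6). The integrand of (4.2) is therefore elliptic in every $\phi_I$. With $h^\vee=N-2$, its index is

$$
\frac{k(3k-1)}2\,\epsilon_1\epsilon_2-k(h^\vee-1)\epsilon_+^2-\frac{3k}2\sum_{i\le N/2}a_i^2+\frac k2\sum_{i>N/2}a_i^2+k\sum_l\mu_l^2 .
\tag{4.4}
$$

This is the index obtained from anomaly inflow for $k$ strings on a $-3$ curve [3,5,8]. Both flavor groups appear at level one.

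### 4.2 Higgsing to $SO(7)$ and $G_2$

Take $N=8$ and give a VEV to one spinor, which breaks $SO(8)$ to $SO(7)$. This sets

$$
a_1+a_2+a_3+a_4=0,\qquad a_5=M-\epsilon_+,\qquad a_6=M+\epsilon_+ .
\tag{4.5}
$$

Now (2.5) applies with $\tilde a_6=-a_6$, so $I_k\Theta_k$ is a sum of $2^k$ products. The term with $\sigma=(+,\dots,+)$ is

$$
\begin{aligned}
(-1)^k&\prod_I\frac{[2\epsilon_+][2\phi_I][2\phi_I-2\epsilon_+]\,[\mu_1\pm\phi_I][M\pm\phi_I]}{[\epsilon_1][\epsilon_2]\prod_{i=1}^4[\epsilon_+\pm(\phi_I-a_i)][\epsilon_+-\phi_I-a_i]}\\
&\times\prod_{I<J}\frac1{\kappa(\phi_I-\phi_J)\,\kappa(\phi_J-\phi_I)\,\kappa(-\phi_I-\phi_J)} .
\end{aligned}
\tag{4.6}
$$

Up to the sign $(-1)^k$, this is the $U(k)$ integrand of section 2.1 of [1] for $SO(7)$ with two spinors. The identification is $v_i=a_i$ and $(m_1,m_2)=(\mu_1,M)$. The other terms are its images under $\phi_I\to\sigma_I\phi_I$.

The JK residue is linear in the integrand. For an elliptic ratio of theta functions with a projective pole arrangement, it does not depend on the JK vector [15]. The arrangement here is projective, since every denominator has positive $\epsilon_+$ charge. Reversing signs of the $\phi_I$ only changes the JK vector, so the $2^k$ terms contribute equally. They cancel the factor $2^{-k}$ in (4.2), and

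$$
Z_k^{N=8}\Big|_{(4.5)}=(-1)^k\,Z_k^{SO(7)}\qquad\text{for all }k,
\tag{4.7}
$$

where $Z_k^{SO(7)}$ is the Young diagram sum of [1].

Setting also $a_4=0$ and $\mu_1=\epsilon_+$ turns (4.1) into the $N=7$ determinant. It turns (4.6) into the $G_2$ integrand of section 2.2 of [1]. The same argument gives

$$
Z_k^{N=7}\Big|_{(4.5)}=(-1)^k\,Z_k^{G_2}\qquad\text{for all }k .
\tag{4.8}
$$

The formulas of [1] are manifestly invariant only under the Weyl groups of $SU(4)$ and $SU(3)$. The additional generator of the Weyl groups of $SO(7)$ and $G_2$ is $(a_1,\dots,a_4)\to-(a_1,\dots,a_4)$. This is an even sign change that preserves (4.5), so it is a symmetry of the left sides of (4.7) and (4.8). This proves, for every number of strings, the Weyl symmetry enhancement of the elliptic genera conjectured in [1].

## 5 Conclusion and remarks

A single function $\Theta_k$ supplies the spinor matter of all $SO(N)$ theories on a $-3$ curve. The resulting integral (4.2) keeps every gauge and flavor parameter. It includes the half-hypermultiplet theories $SO(11)$ and $SO(12)$, and it reduces to the $SO(7)$ and $G_2$ results of [1] on Higgsing.

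Each term of (2.4) has degree $4k$ in the theta functions. The limit $\tau\to i\infty$ therefore replaces $[x]$ by a hyperbolic sine, and a further scaling limit replaces it by $x$. The Weyl symmetry, the pole structure and (3.4) survive these limits. This gives 5d and 4d integrands with the spinor content of section 4.1 and a variable number of vector hypermultiplets. In particular it covers $SO(7)$ with both kinds of matter. When the 5d integrand does not decay at infinity, decoupled states must be removed as usual.

Several questions remain. The identities of sections 2 to 4 are proved, but the interpretation of (4.2) as a physical elliptic genus rests on the localization rule stated in the introduction. We have not proved that every extension over small instantons satisfying (3.4) gives the same $Z_k$. We expect this to follow from a residue recursion in the Coulomb parameters, for which (3.4) is the matter input. Such a recursion should also establish triality for $N=8$. It would then identify the $N=7$ integral at generic parameters with (4.7), which we have not done.

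Finally, the theories on $-2$ and $-1$ curves have two or three times as much spinor matter. A product of two copies of $\Theta_k$ has double poles that $I_k$ does not cancel, so these theories need a further idea.
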